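\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\op}{^{\mathrm{op}}}
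\newcommand{\sm}{^{\mathrm{s}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tw}{\widetilde{\omega}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\comma}{\mathbin{\downarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DOF}{DOpFib}
\DeclareMathOperator{\Sys}{Sys}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[2-classifiers via fibres]{2-classifiers via fibres and the universe of sheaves in stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{2-category, classifier, stack, discrete opfibration, dense generator}
\subjclass[2020]{18B25, 18N10, 18F20, 18D30}

\begin{abstract}
We give a short proof of Mesiti's theorem that sheaves on slices form a good 2-classifier in stacks. The idea is to replace a discrete opfibration by the system of its fibres. Such systems are strictly represented by the Hofmann--Streicher universe, and this settles the case of prestacks. A discrete opfibration over a stack has a stack as domain exactly when its fibres form a sheaf, and this gives the classification in stacks. The topology need not be subcanonical, and we determine the exact size condition that the site must satisfy. Finally, the reduction of 2-classifiers to dense generators, on which the original proof rests, is recovered as a consequence of the same construction.
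\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Weber introduced 2-classifiers in~\cite{Weber} as the 2-dimensional counterpart of subobject classifiers, with discrete opfibrations in the role of monomorphisms. They underlie current work on elementary 2-topoi~\cite{Helfer} and on classifiers for 2-dimensional algebras~\cite{CapucciMyers}. In~\cite{Mesiti}, Mesiti refined the notion to that of a \emph{good 2-classifier} and exhibited one in the 2-category of stacks on a site $(\cC,J)$. His Theorem~5.11 states that
\[
\Omega_J\colon C\longmapsto \Sh(\cC/C,J)
\]
is a stack, and that comma objects from the terminal sheaf $1\to\Omega_J$ classify all discrete opfibrations with small fibres. Hofmann and Streicher~\cite{HS} had considered this universe and found that it is not a sheaf.

The proof in~\cite{Mesiti} begins by reducing the study of 2-classifiers to dense generators, through a calculus of colimits in lax slices. It then treats representable prestacks by way of pseudofunctors and a strictification, normalizes the resulting cocones, and passes to stacks by a general restriction theorem. It also uses flexible limits, stackification and sheafification. We know of no other proof for category-valued stacks on a general site. In this paper, we give one that needs none of these tools. It relies on the Yoneda lemma and on elementary facts about discrete opfibrations of categories, and it uses no result of~\cite{Mesiti}.

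The idea is to work with the fibres of a discrete opfibration of prestacks. They form a \emph{fibre system} (Definition~\ref{def:system}), which determines the opfibration. Reindexing of systems is strictly functorial, and a system over $F$ is the same thing as a morphism from $F$ to the Hofmann--Streicher universe. The classifier in prestacks follows at once (Theorem~\ref{thm:prestacks}). The ingredients of this step are known. The representation is a form of the adjunction between the Grothendieck construction and a nerve, used by Weber~\cite[Example~4.7]{Weber} and Awodey~\cite{Awodey}; see also~\cite{CaramelloZanfa,SlatterySterling}. Taking fibres is the discrete case of the indexed Grothendieck construction of Caviglia and Mesiti~\cite{CavigliaMesiti}. What we gain comes from applying both over an arbitrary $F$, so that nothing has to be glued from representables.

We then reach stacks by looking at a single square of categories. It shows that the domain of a discrete opfibration over a stack is a stack if and only if the fibres form a sheaf (Proposition~\ref{prop:criterion}). Statements of this kind are familiar from the topology that a fibred category inherits from its base~\cite{Stanculescu,Stacks}. That sheaves glue is classical~\cite{Giraud}. We include a direct proof, which is an instance of the comparison lemma~\cite[Expos\'e~III]{SGA4}. For groupoid-valued stacks on a topological space, Coquand, Mannaa and Ruch~\cite[Section~4.4]{CMR} glue sheaves in a similar way and obtain a universe of small discrete stacks.

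Our Theorem~\ref{thm:stacks} holds for every topology, whereas~\cite{Mesiti} assumes a subcanonical one. It also corrects a point of size. The conventions of~\cite{Mesiti} allow the site to lie in a larger universe than the values of the sheaves, and then $\Omega_J$ can fail to be a stack (Example~\ref{ex:size}). We prove the classification for all these sites, and give a necessary and sufficient condition for $\Omega_J$ to be a stack. The condition holds whenever the site lies in the same universe as the values of the sheaves. So we obtain the theorem for every site for which it is true.

Finally, we reverse the logic of~\cite{Mesiti} and deduce its reduction to dense generators from the universe in prestacks (Theorems~\ref{thm:ff} and~\ref{thm:image}). A candidate classifier gives a morphism into that universe, and the reduction expresses the fact that full faithfulness of a morphism of prestacks can be tested componentwise.

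\subsection*{Outline of the paper}

Section~\ref{sec:prelim} collects the definitions. Section~\ref{sec:prestacks} introduces fibre systems and treats prestacks. Section~\ref{sec:stacks} proves the theorem for stacks. Section~\ref{sec:dense}, which is not needed for that proof, derives the reduction to dense generators.

\subsection*{Notations}

As in~\cite{Mesiti}, we work with Grothendieck universes $\cU\in\cV\in\cW$. The objects of $\Set$ are the sets in $\cU$, and a set is \emph{$\cU$-small} if it is in bijection with one of them. The 2-categories $\Cat$ and $\CAT$ consist of the categories in $\cV$ and in $\cW$. A \emph{small} category or 2-category lies in $\cV$, while \emph{small fibres} are $\cU$-small. The letter $\cL$ denotes a 2-category with small hom-categories.

A \emph{prestack} on a small 2-category $\cC$ is a strict 2-functor $\cC\op\to\Cat$. We write $\Hom(F,G)$ for the category of 2-natural transformations and modifications. By the Yoneda lemma, we identify $X\in F(C)$ with a morphism $\y C\to F$. Accordingly, for $\nu\colon X\to X'$ in $F(C)$ and $\delta\colon f\Rightarrow f'\colon D\to C$ in $\cC$, we write
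\[
Xf=F(f)(X),\qquad \nu f=F(f)(\nu),\qquad X\delta=F(\delta)_X\colon Xf\to Xf'.
\]

\section{Preliminaries}\label{sec:prelim}

In this section, we fix the notions that occur in the statements. We also record a test for discrete opfibrations, in the style of the Chevalley criterion~\cite{Street}.

\subsection{2-classifiers}

\begin{definition}
A functor $p\colon E\to B$ is a \emph{discrete opfibration} if, for every $e\in E$ and $\nu\colon pe\to b$, there is exactly one morphism over $\nu$ with domain $e$. We write $\nu\cdot e$ for its codomain. A morphism $p$ of $\cL$ is a \emph{discrete opfibration} if every functor $\cL(X,p)$ is one. The discrete opfibrations with codomain $F$ and the strictly commuting triangles between them form a category $\DOF(F)$.
\end{definition}

A discrete opfibration $E\to B$ of categories is faithful, and it reflects identities and isomorphisms. Its fibres form a set-valued functor on $B$. Functors over $B$ between two discrete opfibrations correspond bijectively to natural transformations between their fibre functors.

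\begin{proposition}\label{prop:comma}
Let $\cL$ have comma objects. A morphism $p\colon G\to F$ is a discrete opfibration if and only if the canonical morphism $G\comma G\to p\comma F$ is invertible.

Hence a 2-functor that preserves comma objects preserves discrete opfibrations, and the inclusion of a full sub-2-category closed under comma objects also reflects them. A morphism of prestacks is a discrete opfibration if and only if all its components are.
\end{proposition}

\begin{proof}
In $\Cat$, the canonical functor sends $\xi\colon e\to e'$ to $(e,p\xi)$. It is bijective on objects exactly when $p$ is a discrete opfibration. In that case it is also fully faithful. Indeed, given a morphism $(\kappa,\lambda)$ from the image of $\xi_1$ to that of $\xi_2$, the lift $\bar\lambda$ of $\lambda$ at the codomain of $\xi_1$ satisfies $\bar\lambda\xi_1=\xi_2\kappa$, by uniqueness of lifts. The general case follows because the 2-functors $\cL(X,-)$ preserve comma objects and jointly reflect isomorphisms. For prestacks, comma objects and isomorphisms are pointwise.
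\end{proof}

\begin{construction}\label{cons:pullback}
Suppose that $\cL$ has pullbacks along discrete opfibrations, and let $p$ be a discrete opfibration over $F$. For $x\colon X\to F$, a morphism into the domain of the pullback $x^*p$ is a pair $(a,e)$ with $xa=pe$. A 2-cell $\alpha\colon x\Rightarrow x'$ induces the morphism $x^*p\to x'^*p$ given by $(a,e)\mapsto(a,(\alpha a)\cdot e)$. This defines functors
\[
\cG_{p,X}\colon\cL(X,F)\longrightarrow\DOF(X),
\]
pseudonatural in $X$.
\end{construction}

\begin{definition}[\cite{Weber,Mesiti}]
A discrete opfibration $\tau$ is a \emph{2-classifier} if all the functors $\cG_{\tau,F}$ are fully faithful. The objects in their essential images are \emph{classified} by $\tau$.

Let $\mathrm P$ be a pullback-stable property of discrete opfibrations. A morphism $\omega\colon1\to\Omega$ is a \emph{good 2-classifier} with respect to $\mathrm P$ if, for every $F$, sending $z\colon F\to\Omega$ to the projection $\omega\comma z\to F$ is an equivalence from $\cL(F,\Omega)$ to the full subcategory of $\DOF(F)$ defined by $\mathrm P$.
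\end{definition}

A discrete opfibration of prestacks has \emph{small fibres} if all its components do.

\subsection{Stacks}

Let $\cC$ be a small category with a Grothendieck topology $J$. We regard a sieve $S$ on $C$ as a sub-prestack of $\y C$, and write $g^*S=\{h\mid gh\in S\}$.

\begin{definition}
A \emph{descent datum} on $S$ for a prestack $F$ consists of objects $X_f\in F(D)$, for $f\colon D\to C$ in $S$, and isomorphisms $\varphi^{f,h}\colon X_fh\to X_{fh}$ such that
\[
\varphi^{f,hk}=\varphi^{fh,k}\circ(\varphi^{f,h}k).
\]
This forces $\varphi^{f,\id}=\id$. A morphism of descent data consists of morphisms $X_f\to X'_f$ that commute with these isomorphisms. We obtain a category $\Desc(S,F)$, in which $\Hom(S,F)$ is the full subcategory of data whose isomorphisms are identities.

The prestack $F$ is a \emph{stack} if, for every covering sieve $S\in J(C)$, the functor
\[
c_F\colon F(C)\longrightarrow\Desc(S,F),\qquad X\longmapsto(Xf,\id)
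\]
is an equivalence. Stacks form a full sub-2-category $\St(\cC,J)$ of $[\cC\op,\Cat]$.
\end{definition}

\subsection{Dense generators}

The following notions are used only in Section~\ref{sec:dense}.

\begin{definition}[{\cite[Chapter~5]{Kelly}}]
A 2-functor $I\colon\cY\to\cL$ with $\cY$ small is a \emph{dense generator} if $\tI\colon\cL\to[\cY\op,\Cat]$, $F\mapsto\cL(I-,F)$, is fully faithful.
\end{definition}

\begin{definition}
Let $\cA$ be a small 2-category with a class of marked morphisms, and let $K\colon\cA\to\cL$ be a 2-functor. A \emph{cocone} $\Lambda$ on $K$ with vertex $F$ is an oplax transformation $\Delta1\Rightarrow\cL(K-,F)$, with components and structure 2-cells
\[
\Lambda_A\colon KA\to F,\qquad \Lambda_u\colon\Lambda_A\Rightarrow\Lambda_{A'}\circ Ku\quad(u\colon A\to A'),
\]
such that $\Lambda_u$ is an identity for marked $u$. Morphisms of cocones are modifications. The cocone is \emph{universal} if, for every $Z$, composition with $\Lambda$ is an isomorphism from $\cL(F,Z)$ to the category of cocones with vertex $Z$. It is a \emph{presentation} of $F$ if both $\Lambda$ and $\tI\Lambda$ are universal.
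\end{definition}

The $I$-absolute cartesian-marked oplax colimits of~\cite{Mesiti} are the presentations in which $\cA$ is a 2-category of elements, marked by its morphisms $(f,\id)$.

\section{A 2-classifier in prestacks via fibres}\label{sec:prestacks}

In this section, we describe both discrete opfibrations over $F$ and morphisms from $F$ to the universe in terms of fibre systems. We allow $\cC$ to be any small 2-category, since Section~\ref{sec:dense} needs this. A reader interested only in stacks can take $\cC$ to be a category and ignore everything that involves a 2-cell $\delta$.

\begin{definition}\label{def:system}
A \emph{fibre system}, or just \emph{system}, $M$ over a prestack $F$ consists of the following data. For each $C$, there is a functor $X\mapsto M(X)$ from $F(C)$ to the sets in $\cV$, whose action we write $m\mapsto\nu\cdot m$. For each $X\in F(C)$ and $f\colon D\to C$, there is a function $M(X)\to M(Xf)$, written $m\mapsto m\cdot f$. We require, for $m\in M(X)$:
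\begin{enumerate}
\item[(S1)] $m\cdot\id=m$ and $(m\cdot f)\cdot g=m\cdot(fg)$;
\item[(S2)] $(\nu\cdot m)\cdot f=(\nu f)\cdot(m\cdot f)$ for $\nu\colon X\to X'$;
\item[(S3)] $(X\delta)\cdot(m\cdot f)=m\cdot f'$ for $\delta\colon f\Rightarrow f'$.
\end{enumerate}
A morphism $M\to M'$ consists of functions $M(X)\to M'(X)$ that commute with both actions. We write $\Sys(F)$ for the resulting category, and $\Sys\sm(F)$ for the full subcategory of systems with values in $\Set$.
\end{definition}

\begin{construction}
For a discrete opfibration $p\colon G\to F$, let $\fib(p)(X)$ be the set of objects of $G(C)$ over $X\in F(C)$. Let $\nu\cdot m$ be given by lifting, and put $m\cdot f=mf$. Then (S1) is clear. If $\xi$ lifts $\nu$ at $m$, then $\xi f$ lifts $\nu f$ at $mf$, which gives (S2). The morphism $m\delta\colon mf\to mf'$ lifts $X\delta$, which gives (S3).
\end{construction}

\begin{proposition}\label{prop:fib}
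The functor $\fib\colon\DOF(F)\to\Sys(F)$ is fully faithful.
\end{proposition}

\begin{proof}
Let $p\colon G\to F$ and $p'\colon G'\to F$ be discrete opfibrations. A morphism $\fib(p)\to\fib(p')$ amounts to functors $k_C\colon G(C)\to G'(C)$ over $F(C)$ such that $k_D(mf)=(k_Cm)f$ for all objects $m$. For 2-naturality we also need $k_D(\xi f)=(k_C\xi)f$ for morphisms $\xi$, and $k_D(m\delta)=(k_Cm)\delta$. In both equations, the two sides are parallel and have the same image under the faithful functor $p'_D$.
\end{proof}

\begin{construction}
A morphism $u\colon F'\to F$ reindexes $M$ to the system $u^*M$ with $(u^*M)(X)=M(uX)$. A modification $\alpha\colon u\Rightarrow v$ gives functions $M(\alpha X)$, which form a morphism $\alpha^*M\colon u^*M\to v^*M$ by naturality of $\alpha$ and (S2). Since all of this is precomposition, $\Sys$ is a strict 2-functor $[\cC\op,\Cat]\op\to\CAT$. We can therefore define 2-functors on $\cC\op$ by
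\[
\Theta(C)=\Sys(\y C),\qquad \tO(C)=\Sys\sm(\y C).
\]
The first takes values in $\CAT$, and the second is a prestack. Each system $M$ over $F$ has a \emph{name}
\[
\widehat M\colon F\to\Theta,\qquad X\mapsto X^*M,\quad \nu\mapsto\nu^*M,
\]
which is 2-natural because $\Sys$ is a 2-functor. Explicitly, $(X^*M)(f)=M(Xf)$.
\end{construction}

When $\cC$ is a category, a system over $\y C$ is just a presheaf on $\cC/C$. So $\tO(C)=[(\cC/C)\op,\Set]$ is the universe of~\cite{HS,Mesiti}.

\begin{proposition}\label{prop:name}
Taking names is an isomorphism of categories $\Sys(F)\cong\Hom(F,\Theta)$, 2-natural in $F$. It restricts to an isomorphism $\Sys\sm(F)\cong\Hom(F,\tO)$.
\end{proposition}

\begin{proof}
The 2-naturality in $F$ follows from the 2-functoriality of $\Sys$. Let $z\colon F\to\Theta$, and write $z_X$ and $z_\nu$ for its values. If $z=\widehat M$, then
\[
M(X)=z_X(\id),\qquad M(\nu)=(z_\nu)_{\id},
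\]
and $f$ acts on $M(X)$ as it does on $z_X(\id)$. So $M$ is determined by $z$.

For arbitrary $z$, take these formulas as the definition of $M$. The 2-naturality of $z$ says that $z_{Xf}=f^*z_X$, $z_{\nu f}=f^*z_\nu$ and $z_{X\delta}=\delta^*z_X$. Evaluating at identities gives
\[
M(Xf)=z_X(f),\qquad M(\nu f)=(z_\nu)_f,\qquad M(X\delta)=z_X(\delta),
\]
and shows that $g$ acts on $M(Xf)$ as it does on $z_X(f)$. Thus (S1) and (S3) for $M$ follow from the same axioms for $z_X$, and (S2) holds because $z_\nu$ is a morphism of systems. The same identities say that $\widehat M=z$.

Likewise, a modification $\alpha\colon\widehat M\Rightarrow\widehat{M'}$ satisfies $(\alpha_X)_f=(\alpha_{Xf})_{\id}$, so it is determined by the functions $(\alpha_X)_{\id}\colon M(X)\to M'(X)$. These commute with each $\nu$ because $\alpha_X$ is natural in $X$, and with each $f$ because $\alpha_X$ is a morphism of systems. They form the unique morphism whose name is $\alpha$. Finally, $M$ has values in $\Set$ if and only if all the $X^*M$ do.
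\end{proof}

Let $\tw\colon1\to\tO$ pick the constant singleton system $1$ in each component.

\begin{theorem}\label{thm:prestacks}
For every small 2-category $\cC$, the morphism $\tw$ is a good 2-classifier in $[\cC\op,\Cat]$ with respect to having small fibres. Moreover,
\begin{equation}\label{eq:fibres}
\fib\bigl(\tw\comma\widehat M\to F\bigr)\cong M
\end{equation}
naturally in $M\in\Sys\sm(F)$.
\end{theorem}

\begin{proof}
At $C$, the comma object is the category of elements of the functor that sends $X\in F(C)$ to the set of morphisms $s\colon1\to X^*M$. So its projection to $F$ is a discrete opfibration. Such an $s$ consists of elements $s_f\in M(Xf)$ with $s_f\cdot g=s_{fg}$ and $(X\delta)\cdot s_f=s_{f'}$. Necessarily $s_f=s_{\id}\cdot f$, and by (S1) and (S3) any choice of $s_{\id}\in M(X)$ is allowed. The bijection $s\mapsto s_{\id}$ commutes with the action of $\nu$ and with morphisms of systems, since these act on $s$ by composition. It commutes with the action of $f$ because $(f^*s)_{\id}=s_f=s_{\id}\cdot f$. This proves~\eqref{eq:fibres}.

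Hence the composite
\[
\Sys\sm(F)\xrightarrow{\ \cong\ }\Hom(F,\tO)\xrightarrow{\ \tw\comma-\ }\DOF(F)\xrightarrow{\ \fib\ }\Sys(F)
\]
is isomorphic to the inclusion. As $\fib$ is fully faithful, so is the middle functor. Its essential image consists of those $p$ for which $\fib(p)$ is isomorphic to a system with values in $\Set$, that is, of those with small fibres.
\end{proof}

\section{Restriction of the 2-classifier to stacks}\label{sec:stacks}

In this section, $\cC$ is a small category with an arbitrary Grothendieck topology $J$. We show that the classification above matches stacks with sheaves, and then that sheaves glue.

\begin{definition}
Let $M$ be a system over $F$, let $X\in F(C)$, and let $R$ be a sieve on $C$. A \emph{matching family} on $R$ at $X$ consists of elements $m_r\in M(Xr)$, for $r\in R$, with $m_r\cdot k=m_{rk}$. We call $M$ a \emph{sheaf} if, for every $X\in F(C)$ and $R\in J(C)$, the function $m\mapsto(m\cdot r)_{r\in R}$ is a bijection from $M(X)$ to the set of matching families on $R$ at $X$.
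\end{definition}

\begin{construction}\label{cons:OJ}
The sheaves over $\y C$ are the usual sheaves on $\cC/C$ for the induced topology. Those with values in $\Set$ form a full subcategory $\Omega_J(C)=\Sh(\cC/C,J)$ of $\tO(C)$. Reindexing preserves sheaves, so $\Omega_J$ is a full sub-prestack of $\tO$, and $\tw$ factors through a morphism $\omega_J\colon1\to\Omega_J$.

The sheaf condition for $X^*M$ at $f$ is the sheaf condition for $M$ at $Xf$. So Proposition~\ref{prop:name} identifies $\Hom(F,\Omega_J)$ with the category of $\Set$-valued sheaves over $F$.
\end{construction}

\begin{proposition}\label{prop:desc}
Each 2-functor $\Desc(S,-)$ preserves comma objects and discrete opfibrations. Stacks are closed under comma objects, and a morphism of stacks is a discrete opfibration in $\St(\cC,J)$ if and only if it is one in prestacks.
\end{proposition}

\begin{proof}
Let $u\colon F_1\to F\leftarrow F_2\colon v$ be morphisms of prestacks. By definition, a descent datum for $u\comma v$ consists of descent data $a$ for $F_1$ and $b$ for $F_2$, together with a morphism of descent data $ua\to vb$. Morphisms are described in the same way, so $\Desc(S,u\comma v)\cong\Desc(S,u)\comma\Desc(S,v)$. Under this isomorphism, $c_{u\comma v}$ is the functor between comma categories induced by $c_{F_1}$, $c_F$ and $c_{F_2}$. It is an equivalence when these three are. The remaining claims follow from Proposition~\ref{prop:comma}.
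\end{proof}

\begin{proposition}\label{prop:criterion}
Let $p\colon G\to F$ be a discrete opfibration of prestacks, with $F$ a stack. Then $G$ is a stack if and only if $\fib(p)$ is a sheaf.
\end{proposition}

\begin{proof}
For $S\in J(C)$, consider the commutative square
\[
\begin{tikzcd}
G(C)\arrow[r,"c_G"]\arrow[d,"p_C"'] & \Desc(S,G)\arrow[d,"{\Desc(S,p)}"]\\
F(C)\arrow[r,"c_F"'] & \Desc(S,F).
\end{tikzcd}
\]
Both vertical functors are discrete opfibrations, and $c_F$ is an equivalence. Let $E$ be the pullback of $\Desc(S,p)$ along $c_F$. Since discrete opfibrations lift isomorphisms, $E\to\Desc(S,G)$ is an equivalence. So $c_G$ is an equivalence if and only if the induced functor $k\colon G(C)\to E$ is.

Now $k$ is a morphism of discrete opfibrations over $F(C)$, and such a morphism is an equivalence exactly when it is bijective on fibres. Indeed, if it is bijective on fibres, it is invertible. Conversely, let it be an equivalence. If $km=km'$, fullness gives a morphism $m\to m'$ over an identity, so $m=m'$. Given $e\in E$, choose an isomorphism $km\to e$ and lift its image in $F(C)$ to $m\to m'$. Then $km'=e$, by uniqueness of lifts.

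It remains to read off the fibre of $E$ over $X$. It consists of the descent data $(m_f,\varphi^{f,h})$ for $G$ that lie over $(Xf,\id)$. Each $\varphi^{f,h}$ lies over an identity, so it is an identity. These data are therefore the matching families for $\fib(p)$ on $S$ at $X$, and $k$ sends $m$ to $(m\cdot f)_{f\in S}$.
\end{proof}

We now turn to the gluing of sheaves, at first with values in $\cV$.

\begin{proposition}\label{prop:glue}
For $S\in J(C)$, restriction is an equivalence from sheaves over $\y C$ to sheaves over $S$.
\end{proposition}

\begin{proof}
Let $N$ be a sheaf over $S$. For $g\colon D\to C$, put
\[
\overline N(g)=\bigl\{(n_h\in N(gh))_{h\in g^*S}\bigm| n_h\cdot k=n_{hk}\bigr\},\qquad (n\cdot k)_h=n_{kh}.
\]
This is a presheaf on $\cC/C$, functorial in $N$. For $g\in S$, evaluation at the identity is a bijection $\overline N(g)\to N(g)$, so $\overline N|_S\cong N$. For a sheaf $M$ over $\y C$, the sheaf condition on the covering sieves $g^*S$ says that $M\cong\overline{M|_S}$. Both isomorphisms are natural, so we only need to check that $\overline N$ is a sheaf.

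Let $R\in J(D)$. The formula $n^r_h=n_{rh}$ identifies matching families $(n^r)_{r\in R}$ for $\overline N$ at $g$ with matching families $(n_l)_{l\in R\cap g^*S}$ for $N$. We must show that each of the latter extends uniquely to $g^*S$. For $h\in g^*S$, the elements $n_{hk}$ with $k\in h^*R$ form a matching family on a covering sieve at $gh\in S$. Any extension must take as $n_h$ its unique amalgamation in $N(gh)$. For $h\in R$, this is the given element. Finally, $n_h\cdot k=n_{hk}$ for every $k$, since both sides amalgamate the same family on $(hk)^*R$.
\end{proof}

\begin{definition}
We say that \emph{smallness is local} on $(\cC,J)$ if the following holds for every $S\in J(C)$ and every sheaf $M$ over $\y C$: if $M(f)$ is $\cU$-small for all $f\in S$, then all values of $M$ are $\cU$-small.
\end{definition}

\begin{example}\label{ex:size}
Smallness is local when $\cC$ is $\cU$-small. More generally, it is local when every covering sieve contains a $\cU$-small family that generates a covering sieve. Indeed, if $(h_i)$ is such a family in $g^*S$, then $M(g)$ embeds in $\prod_iM(gh_i)$.

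On the other hand, let $\cC$ be the poset of subsets of $\cU$, with unions as covers. This is a small subcanonical site. The sheaf $A\mapsto\{0,1\}^A$ has finite values on the sieve of subsets with at most one element, which covers $\cU$. Its value at $\cU$ is not $\cU$-small, so smallness is not local.
\end{example}

\begin{proposition}\label{prop:stack}
The prestack $\Omega_J$ is a stack if and only if smallness is local.
\end{proposition}

\begin{proof}
For $S\in J(C)$, the functor $c_{\Omega_J}$ factors as
\[
\Omega_J(C)\longrightarrow\Hom(S,\Omega_J)\hookrightarrow\Desc(S,\Omega_J).
\]
By Construction~\ref{cons:OJ}, the first functor restricts $\Set$-valued sheaves from $\y C$ to $S$. By Proposition~\ref{prop:glue}, it is fully faithful, and it is essentially surjective for all $C$ and $S$ exactly when smallness is local. So it suffices to show that the full inclusion on the right is essentially surjective.

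Let $(M_f,\varphi^{f,h})$ be a descent datum. Put $N(f)=M_f(\id)$, and let $\varepsilon^f_h\colon M_f(h)\to N(fh)$ be the component of $\varphi^{f,h}$ at the identity. These are bijections with $\varepsilon^f_{\id}=\id$, and the cocycle condition gives
\begin{equation}\label{eq:cocycle}
\varepsilon^f_{hk}=\varepsilon^{fh}_k\circ\varphi^{f,h}_k.
\end{equation}
Let $h$ act on $n\in N(f)$ by $n*h=\varepsilon^f_h(n\cdot h)$. For $m\in M_f(h)$, equation~\eqref{eq:cocycle} and naturality of $\varphi^{f,h}$ give
\[
\varepsilon^f_{hk}(m\cdot k)=\varepsilon^{fh}_k\bigl(\varepsilon^f_h(m)\cdot k\bigr)=\varepsilon^f_h(m)*k.
\]
Taking $m=n\cdot h$ shows that $N$ is a system over $S$. The same equation then says that $\varepsilon^f\colon M_f\to f^*N$ is an isomorphism of presheaves, so $N$ is a sheaf. By~\eqref{eq:cocycle}, the $\varepsilon^f$ form an isomorphism from the given descent datum to $\widehat N\in\Hom(S,\Omega_J)$.
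\end{proof}

\begin{theorem}\label{thm:stacks}
Let $(\cC,J)$ be a small site. For every stack $F$, taking comma objects from $\omega_J$ is an equivalence from $\Hom(F,\Omega_J)$ to the category of discrete opfibrations over $F$ in $\St(\cC,J)$ that have small fibres.

If smallness is local, in particular if $\cC$ is $\cU$-small, then $\Omega_J$ is a stack and $\omega_J$ is a good 2-classifier in $\St(\cC,J)$ with respect to having small fibres. Otherwise $\Omega_J$ is not a stack.
\end{theorem}

\begin{proof}
Since $\Omega_J$ is full in $\tO$, comma objects from $\omega_J$ agree with those from $\tw$. The category $\Hom(F,\Omega_J)$ is the full subcategory of $\Hom(F,\tO)$ on the names of sheaves. By Theorem~\ref{thm:prestacks} and~\eqref{eq:fibres}, comma objects make it equivalent to the category of discrete opfibrations of prestacks $p\colon G\to F$ with small fibres for which $\fib(p)$ is a sheaf. By Proposition~\ref{prop:criterion}, the last condition says that $G$ is a stack. By Proposition~\ref{prop:desc}, these $p$ are the discrete opfibrations in $\St(\cC,J)$ with small fibres.

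The rest follows from Proposition~\ref{prop:stack}, since the terminal prestack is a stack and comma objects of stacks are computed in prestacks.
\end{proof}

\begin{remark}
The characteristic morphism of $p$ is the name of $\fib(p)$, up to replacing the fibres by copies in $\Set$. It sends $X\in F(C)$ to the sheaf $(f\colon D\to C)\mapsto p_D^{-1}(Xf)$, which is the formula of~\cite[Remark~5.12]{Mesiti}.

Proposition~\ref{prop:criterion} also shows that $\St(\cC,J)$ has pullbacks along discrete opfibrations, because $\fib(u^*p)\cong u^*\fib(p)$ and reindexing preserves sheaves.

For the last site of Example~\ref{ex:size}, the sheafification used in the proof of~\cite[Proposition~5.8]{Mesiti} does not stay in $\Set$. This is why a size condition has to appear.
\end{remark}

\section{Reduction to dense generators via the universe}\label{sec:dense}

In this section, we recover the reduction theorems of~\cite{Mesiti} from Propositions~\ref{prop:fib} and~\ref{prop:name}, applied to prestacks on the generator. Let $\cL$ have pullbacks along discrete opfibrations, let $I\colon\cY\to\cL$ be a fully faithful dense generator, and fix a discrete opfibration $\tau$ over $B$ in $\cL$.

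\begin{construction}
For a discrete opfibration $p$ over $F$ in $\cL$, the components of $\tI p$ are the discrete opfibrations $\cL(IY,p)$. Put $M_p=\fib(\tI p)$. Thus, for $a\colon IY\to F$, the set $M_p(a)$ consists of the morphisms $e$ with $pe=a$. By density and Propositions~\ref{prop:fib} and~\ref{prop:name}, we have a fully faithful functor
\[
\Phi\colon\DOF(F)\longrightarrow\Hom(\tI F,\Theta),\qquad p\longmapsto\widehat{M_p}.
\]
For $x\colon X\to F$, the bijections $(a,e)\mapsto e$ form an isomorphism $M_{x^*p}\cong(\tI x)^*M_p$. It is natural in $x$, since a 2-cell $\alpha$ acts on both sides by $e\mapsto(\alpha a)\cdot e$. Taking names, we get
\begin{equation}\label{eq:Phi}
\Phi(x^*p)\cong\Phi(p)\circ\tI x,\quad\text{naturally in }x.
\end{equation}
\end{construction}

\begin{theorem}\label{thm:ff}
If $\cG_{\tau,IY}$ is fully faithful for every $Y\in\cY$, then $\tau$ is a 2-classifier.
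\end{theorem}

\begin{proof}
Put $t=\Phi(\tau)\colon\tI B\to\Theta$. By~\eqref{eq:Phi} and the full faithfulness of $\Phi$ and $\tI$, the functor $\cG_{\tau,F}$ is fully faithful if and only if
\[
t\circ-\colon\Hom(\tI F,\tI B)\longrightarrow\Hom(\tI F,\Theta)
\]
is. For $F=IY$ we have $\tI F\cong\y Y$, and this functor is the component $t_Y$. So all components of $t$ are fully faithful. Then $t\circ-$ is fully faithful for every $F$: a modification $tv\Rightarrow tw$ lifts uniquely along $t$ in each component, and the lifts form a modification by faithfulness.
\end{proof}

\begin{remark}
Faithfulness alone needs no density, by the short argument of~\cite[Theorem~3.2]{Mesiti}. If $\cG_\tau(\alpha)=\cG_\tau(\alpha')$, then $\cG_\tau(\alpha x)=\cG_\tau(\alpha'x)$ for every $x$, by pseudonaturality. The legs of a weighted colimit jointly detect equality of 2-cells. So the objects $F$ for which $\cG_{\tau,F}$ is faithful are closed under weighted colimits.
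\end{remark}

We now describe what $\tau$ classifies. Let $\Lambda$ be a cocone on $K$ with vertex $F$, and let $p$ be a discrete opfibration over $F$. Each $u\colon A\to A'$ gives a morphism $\Lambda_u^p$ from the domain of $\Lambda_A^*p$ to that of $\Lambda_{A'}^*p$, namely
\[
(a,e)\longmapsto\bigl(Ku\circ a,\ (\Lambda_ua)\cdot e\bigr).
\]

\begin{definition}
Let $\phi$ be a discrete opfibration over $F$, and let $\Lambda$ be a presentation of $F$, with diagram $K$. A \emph{normalization} of $\phi$ along $\Lambda$ is a cocone $\aleph$ on $K$ with vertex $B$, together with isomorphisms $\theta_A\colon\aleph_A^*\tau\to\Lambda_A^*\phi$ over $KA$ such that
\begin{equation}\label{eq:normal}
\theta_{A'}\circ\aleph_u^\tau=\Lambda_u^\phi\circ\theta_A\qquad\text{for every }u\colon A\to A'.
\end{equation}
In other words, $\theta$ is an invertible modification $\cG_\tau\circ\aleph\cong\cG_\phi\circ\Lambda$.
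\end{definition}

\begin{remark}
This is the condition of~\cite[Theorem~3.10 and Corollary~3.12]{Mesiti}. There, $\cG_\tau$ is fully faithful at each $KA$, the $\Lambda_A^*\phi$ are classified, and one asks that $\cG_\tau^{-1}\circ\cG_\phi\circ\Lambda$ be isomorphic to a cocone $\aleph$. Applying $\cG_\tau$ turns that requirement into ours, and conversely.
\end{remark}

\begin{theorem}\label{thm:image}
Let $\Lambda$ be a presentation of $F$. A discrete opfibration $\phi$ over $F$ is in the essential image of $\cG_{\tau,F}$ if and only if it has a normalization along $\Lambda$. In that case, the morphism $z\colon F\to B$ induced by $\aleph$ satisfies $z^*\tau\cong\phi$.
\end{theorem}

\begin{proof}
Given $z^*\tau\cong\phi$, take $\aleph=z\Lambda$ and pull the isomorphism back along each $\Lambda_A$. Equation~\eqref{eq:normal} holds because the isomorphism preserves lifts.

Conversely, let $(\aleph,\theta)$ be a normalization, and let $z$ be the morphism with $z\Lambda=\aleph$. By~\eqref{eq:Phi}, each $\theta_A$ gives an isomorphism
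\[
\Phi(\tau)\circ\tI z\circ\tI\Lambda_A\cong\Phi(\phi)\circ\tI\Lambda_A.
\]
It consists of bijections $\theta_{A,a}\colon M_\tau(\aleph_Aa)\to M_\phi(\Lambda_Aa)$, for $a\colon IY\to KA$. In these terms, \eqref{eq:normal} reads
\[
\theta_{A',Ku\circ a}\bigl((\aleph_ua)\cdot e\bigr)=(\Lambda_ua)\cdot\theta_{A,a}(e),
\]
which is the axiom for a morphism of cocones with vertex $\Theta$. Although $\Theta$ is large, the objects in the images of $\Phi(\tau)\circ\tI z$ and $\Phi(\phi)$ span a full sub-prestack with small values. So the universality of $\tI\Lambda$ applies, and gives $\Phi(\tau)\circ\tI z\cong\Phi(\phi)$. By~\eqref{eq:Phi} and the full faithfulness of $\Phi$, we conclude that $z^*\tau\cong\phi$.
\end{proof}

\begin{corollary}
Suppose that $\tau$ has a pullback-stable property $\mathrm P$, that every $\cG_{\tau,IY}$ is fully faithful, and that every discrete opfibration with $\mathrm P$ has a normalization along some presentation. Then each $\cG_{\tau,F}$ is an equivalence onto the discrete opfibrations over $F$ with $\mathrm P$. If moreover $\tau$ is the projection $\omega\comma B\to B$ for some $\omega\colon1\to B$, then $\omega$ is a good 2-classifier with respect to $\mathrm P$.
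\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:ff} and~\ref{thm:image}. For the last claim, $\omega\comma z$ is the pullback of $\omega\comma B$ along $z$, naturally in $z$.
\end{proof}

\end{document}
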